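\documentclass{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amssymb,amsmath,amsthm,enumitem,algorithm,algorithmic}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{hyperref}

\theoremstyle{definition}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{definition}[theorem]{Definition}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}

\newcommand{\RR}{\mathbb R}
\newcommand{\PP}{\mathbb P}
\newcommand{\QQ}{\mathbb Q}
\newcommand{\EE}{\mathbb E}
\newcommand{\Pc}{\mathcal P}
\newcommand{\Lc}{\mathcal L}
\newcommand{\Rc}{\mathcal R}
\newcommand{\Vc}{\mathcal V}
\newcommand{\Kc}{\mathcal K}
\newcommand{\Nc}{\mathcal N}
\newcommand{\opt}{^\star}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\Var}{Var}

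\title{Wasserstein Distributionally Robust Estimation\\ with Arbitrary Nominal Distributions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We consider minimax mean square error estimation over a type-$p$ Wasserstein ball, with all measurable estimators admitted. Nash equilibria of this game were known for $p=2$ and normal or elliptical nominal distributions, where they are computed by semidefinite programming. We prove that an equilibrium exists for every nominal distribution with finite second moments and every $p\in[2,\infty]$, which is the entire range in which the game has a finite value. For $p=2$ there is always a Lipschitz minimax estimator, and we find the best bound on its Lipschitz constant. For $p>2$ there may be none. In the elliptical case we solve the semidefinite program explicitly, up to one monotone scalar equation. For a correlated normal model we show that an affine estimator is minimax if and only if $p=2$. For discrete nominal distributions and $p=2$ we give an exact convex reformulation, which is a second-order cone program for scalar signals, and we prove that the general problem is NP-hard.
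\end{abstract}

\section{Introduction}

A Bayesian estimator is only as reliable as the joint distribution of signal and observation from which it is derived. Distributionally robust estimation protects against errors in this nominal distribution by minimizing the largest mean square error over a neighborhood of it. The result is a zero-sum game between a statistician, who may use any measurable estimator, and nature.

Shafieezadeh-Abadeh, Nguyen, Kuhn and Mohajerin Esfahani \cite{source} analyzed this game for a type-2 Wasserstein ball of normal distributions. They found a Nash equilibrium with an affine estimator, characterized it by a nonlinear semidefinite program (SDP), and solved the SDP by a Frank-Wolfe method with rate $O(1/k)$. The equilibrium persists for unrestricted balls around elliptical distributions \cite{tutorial}. A variant with independent signal and noise is treated in \cite{bridging}, together with a linearly convergent Frank-Wolfe method. Related optimality theorems for linear filters and controllers appear in \cite{kargin,taskesen,nylof}. All of these results need a normal or elliptical nominal distribution, which allows a reduction to first and second moments.

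For other nominal distributions one usually restricts the estimator, for instance to affine functions \cite{altaha} or to H\"older classes and neural networks \cite{liu}. The general equilibrium theory of \cite{nash} concerns finite-dimensional decisions. Optimization over all measurable rules has been carried out in other models, notably for the feature-based newsvendor, where a Lipschitz policy is optimal \cite{newsvendor}, for causal transport balls \cite{causal}, and for adversarial binary classification \cite{frank}.

In this paper we remove the distributional assumption and the restriction on the Wasserstein order. The key observation for $p=2$ is that nature's problem reduces to a one-parameter family of \emph{backward martingale transport} problems. These were introduced by Kramkov and Xu \cite{kx} in a model of insider trading, and we rely on the duality theorem of Kramkov and S\^irbu \cite{ks}. The spectral splitting in Section~\ref{sec:spectral} is their solution of the Gaussian transport problem; similar constructions occur in trace minimization \cite{kv} and Bayesian persuasion \cite{tamura}. To our knowledge, the reduction and its consequences are new. Our contributions are the following.

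\begin{itemize}[leftmargin=*]
\item We prove that a Nash equilibrium exists for every nominal distribution with finite second moments, every radius and every $p\in[2,\infty]$. For $p=2$ we describe the equilibrium and establish a sharp Lipschitz bound. We show that Lipschitz regularity fails for every $p>2$.
\item We solve the SDP of \cite{source} in terms of one eigendecomposition and the root of a scalar equation. Relative accuracy $\eps$ costs $\log_2(1/\eps)$ eigendecompositions, plus a term that is only doubly logarithmic in the problem data.
\item We determine when affine estimators are minimax, for all nondegenerate nominal distributions if $p=2$ and for all orders $p$ if the nominal distribution is normal.
\item For discrete nominal distributions and $p=2$, we reduce the problem over all measurable estimators to a finite convex program, and we prove NP-hardness when the dimension is part of the input.
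\item We make the update of the Wasserstein Kalman filter explicit and exhibit a stable system on which this filter diverges.
\end{itemize}

The proofs are collected in Appendix~\ref{app}.

\paragraph{Notation:} We write $\|\cdot\|$ for the Euclidean and the spectral norm and $\succeq$ for the semidefinite order. Vectors in $\RR^d=\RR^n\times\RR^m$ and $d\times d$ matrices are partitioned into blocks with subscripts $x$ and $y$. The normal distribution with mean $\mu$ and covariance $\Sigma$ is $\Nc_d(\mu,\Sigma)$. A distribution is \emph{elliptical} if it is an affine image of one that is invariant under orthogonal maps. A symmetric matrix $C$ is \emph{copositive} if $\theta^\top C\theta\ge0$ for all $\theta\ge0$.

\section{Robust Estimation with Arbitrary Nominal Distributions}

Let $z=(x,y)$ consist of a signal $x\in\RR^n$ and an observation $y\in\RR^m$. The nominal distribution $\PP$ of $z$ is assumed only to have finite second moments. We denote its mean by $\mu$ and its covariance matrix by $\Sigma$, and we set $\sigma=(\Tr\Sigma_{xx})^{1/2}$.

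\begin{definition}[Wasserstein ambiguity set]
For $p\in[1,\infty]$, let $W_p(\QQ,\PP)$ be the minimum of the $L^p$-norm of $\|z-z'\|$ over all couplings of $z\sim\PP$ and $z'\sim\QQ$. The ambiguity set of radius $\rho>0$ is $\Pc=\{\QQ:W_p(\QQ,\PP)\le\rho\}$.
\end{definition}

Let $\Lc$ be the set of Borel maps $\psi:\RR^m\to\RR^n$, and let $\Rc(\psi,\QQ)=\EE^\QQ\|x-\psi(y)\|^2$. We study
\begin{equation}\label{eq:game}
\Vc=\inf_{\psi\in\Lc}\,\sup_{\QQ\in\Pc}\Rc(\psi,\QQ).
\end{equation}
A minimizer is a \emph{minimax estimator}, and a maximizer of $\inf_{\psi\in\Lc}\Rc(\psi,\cdot)$ over $\Pc$ is a \emph{least favorable prior}. A pair $(\psi\opt,\QQ\opt)\in\Lc\times\Pc$ is a \emph{Nash equilibrium} if
\[
\Rc(\psi\opt,\QQ)\le\Rc(\psi\opt,\QQ\opt)\le\Rc(\psi,\QQ\opt)\qquad\forall\psi\in\Lc,\ \QQ\in\Pc .
\]
If there is an equilibrium, then every minimax estimator forms one with every least favorable prior.

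\begin{theorem}[Minimax theorem]\label{thm:minimax}
If $p\in[2,\infty]$, then $\Vc<\infty$ and problem \eqref{eq:game} has a Nash equilibrium. In particular,
\[
\min_{\psi\in\Lc}\,\sup_{\QQ\in\Pc}\Rc(\psi,\QQ)=\max_{\QQ\in\Pc}\,\inf_{\psi\in\Lc}\Rc(\psi,\QQ).
\]
If $p\in[1,2)$, then there is a $\QQ\in\Pc$ under which every estimator has infinite risk.
\end{theorem}

For $p=2$ the equilibrium has a simple structure. Let $\Gamma$ be the set of laws of square integrable pairs $(w,z)$ in $\RR^d\times\RR^d$ with $z\sim\PP$ and $\EE[z\,|\,w]=w$, and define the planar set
\[
\Kc=\big\{\big(\EE\|x-w_x\|^2,\ \EE\|y-w_y\|^2\big):\ \text{the law of }(w,z)\text{ lies in }\Gamma\big\}.
\]

\begin{theorem}[Structure of the equilibrium]\label{thm:structure}
If $p=2$, then
\begin{equation}\label{eq:value}
\sqrt{\Vc}=\max\big\{\sqrt a+\sqrt{\rho^2-b}\ :\ (a,b)\in\Kc,\ b\le\rho^2\big\}.
\end{equation}
Suppose that $\sigma>0$ and that $(w,z)$ generates a maximizer $(a,b)$. Then $\tau=\sqrt{(\rho^2-b)/a}$ lies in $(0,\infty)$, and there is a $\tau^{-1/2}$-Lipschitz map $\psi\opt$ with $w_x=\psi\opt(w_y)$ almost surely that forms a Nash equilibrium with the law $\QQ\opt$ of $(x+\tau(x-w_x),\,w_y)$.
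\end{theorem}

Thus nature pools the outcomes into groups with means $w$ and makes the members of each group indistinguishable by moving their observations to $w_y$. The rest of the budget is spent on pushing their signals apart. The resulting estimator is Lipschitz even when the nominal regression function $\EE^\PP[x\,|\,y]$ is discontinuous.

\begin{theorem}[Sharp regularity]\label{thm:lip}
Let $L\ge0$ solve $L^4/(1+L^2)=\sigma^2/\rho^2$.
\begin{enumerate}[label=(\roman*)]
\item If $p=2$, then there is an $L$-Lipschitz minimax estimator. For all $n,m$ and all $\sigma,\rho>0$, there is a two-point distribution $\PP$ for which no minimax estimator has a smaller Lipschitz constant.
\item For all $p\in(2,\infty]$, $n,m$ and $\rho>0$, there is a $\PP$ for which no minimax estimator is Lipschitz.
\end{enumerate}
\end{theorem}

\begin{remark}[Cost of affine estimators]
If $\PP$ is concentrated on the graph of a $1$-Lipschitz function, then that function has worst-case risk at most $2\rho^2$. Unless $\PP$ is also concentrated on an affine graph, the risk of affine estimators stays bounded away from zero as $\rho\downarrow0$. Restricting \eqref{eq:game} to affine estimators can therefore lose an unbounded factor.
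\end{remark}

\section{Spectral Solution and Optimality of Affine Estimators}\label{sec:spectral}

In this section we assume that $\Sigma\succ0$. For normal $\PP$ and $p=2$, it is shown in \cite[Theorem~2.5]{source} that the game restricted to normal distributions has the same value as the SDP
\begin{equation}\label{eq:sdp}
\max\big\{f(S):\ \Tr\big[S+\Sigma-2(\Sigma^{\frac12}S\Sigma^{\frac12})^{\frac12}\big]\le\rho^2,\ S\succeq\lambda_{\min}(\Sigma)I_d\big\},
\end{equation}
where $f(S)=\Tr[S_{xx}-S_{xy}S_{yy}^{-1}S_{yx}]$, and where the first constraint says that $\Nc_d(\mu,S)\in\Pc$. We now solve \eqref{eq:sdp}. For $\tau>0$ let
\[
J_\tau=\diag(\tau I_n,-I_m),\qquad M_\tau=\Sigma^{\frac12}J_\tau\Sigma^{\frac12},\qquad R_\tau=\Sigma^{\frac12}\Pi_\tau\Sigma^{\frac12},
\]
where $\Pi_\tau$ is the orthogonal projector onto the span of the eigenvectors of $M_\tau$ with positive eigenvalues. Let $F(\tau)$ be the sum of these eigenvalues, and set
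\begin{align*}
a(\tau)&=\Tr(R_\tau)_{xx},\qquad b(\tau)=\Tr(R_\tau)_{yy},\qquad r(\tau)=\tau^2a(\tau)+b(\tau),\\
G_\tau&=(\Sigma-R_\tau)_{xy}\big((\Sigma-R_\tau)_{yy}\big)^{-1},\qquad \psi_\tau(y)=\mu_x+G_\tau(y-\mu_y),\\
S_\tau&=\Sigma-R_\tau+(1+\tau)^2\diag\big((R_\tau)_{xx},0\big).
\end{align*}

\begin{theorem}[Spectral solution]\label{thm:spectral}
Let $p=2$. The function $r$ is an increasing bijection of $(0,\infty)$; let $\tau\opt$ solve $r(\tau\opt)=\rho^2$. For every $\PP$, the map $\psi_{\tau\opt}$ is the unique affine estimator with the smallest worst-case risk, and this risk equals
\begin{equation}\label{eq:scalar}
(1+\tau\opt)^2a(\tau\opt)=\min_{\tau>0}\,(1+1/\tau)\big(\rho^2+F(\tau)\big).
\end{equation}
If $\PP$ is elliptical, then $\psi_{\tau\opt}$ is minimax, and the least favorable prior is unique. It is an affine image of $\PP$ with mean $\mu$ and covariance $S_{\tau\opt}$. If $\PP$ is normal, then $S_{\tau\opt}$ is the unique solution of~\eqref{eq:sdp}.
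\end{theorem}

For elliptical $\PP$, each $\tau>0$ thus gives the exact equilibrium at radius $\sqrt{r(\tau)}$ for the price of one eigendecomposition. The next theorem shows that affine optimality is otherwise exceptional.

\begin{theorem}[Optimality of affine estimators]\label{thm:affine}
Assume without loss of generality that $\mu=0$.
\begin{enumerate}[label=(\roman*)]
\item Let $p=2$ and $G=G_{\tau\opt}$. Some affine estimator is minimax if and only if
\[
\EE^\PP\big[x-Gy\ \big|\ y-\tau\opt G^\top x\big]=0.
\]
\item Let $p=2$, $n=m=1$ and $\Sigma_{xy}\ne0$, and let $\EE^\PP e^{c\|z\|}<\infty$ for some $c>0$. If $\PP$ is not elliptical, then there are only finitely many radii for which some affine estimator is minimax.
\item Let $p\in(2,\infty]$, and let $\PP$ be normal. For every $\rho>0$, some affine estimator is minimax if and only if $\Sigma_{xy}=0$.
\end{enumerate}
\end{theorem}

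Algorithm~\ref{alg} locates $\tau\opt$ by bisection on a logarithmic scale. It uses the quantity $\sigma_0=\sqrt{f(\Sigma)}$.

\begin{algorithm}[ht]
\caption{Spectral bisection for problem \eqref{eq:sdp}}\label{alg}
\begin{algorithmic}
\REQUIRE Mean $\mu$, covariance $\Sigma\succ0$, radius $\rho>0$, tolerance $\eps\in(0,1)$
\STATE Set $\ell\leftarrow\rho^2/(\sigma^2+\sigma\rho)$ and $u\leftarrow\rho/\sigma_0$
\WHILE{$u>(1+\eps)\ell$}
\STATE Set $\tau\leftarrow\sqrt{\ell u}$. If $r(\tau)\le\rho^2$, set $\ell\leftarrow\tau$; otherwise set $u\leftarrow\tau$
\ENDWHILE
\STATE Find $\theta\in[0,1]$ with $\theta r(\ell)+(1-\theta)r(u)=\rho^2$
\ENSURE $\widehat\psi=\psi_\ell$ and $\widehat S=\theta S_\ell+(1-\theta)S_u$
\end{algorithmic}
\end{algorithm}

\begin{theorem}[Convergence analysis]\label{thm:conv}
Let $p=2$, let $\PP$ be normal, and put $\chi=\sigma(\sigma+\rho)/(\rho\sigma_0)$. Algorithm~\ref{alg} stops after at most $\max\{0,\lceil\log_2(\ln\chi/\ln(1+\eps))\rceil\}$ iterations. Its output satisfies
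\[
\sup_{\QQ\in\Pc}\Rc(\widehat\psi,\QQ)\le(1+\eps)\Vc,\qquad\Nc_d(\mu,\widehat S)\in\Pc,\qquad f(\widehat S)\ge(1-\eps)\Vc .
\]
\end{theorem}

By comparison, the iteration bound of \cite[Theorem~3.3]{source} for additive accuracy $\eps$ is of order $(\rho+\sqrt{\Tr\Sigma})^8/(\lambda_{\min}(\Sigma)^3\eps)$. In Theorem~\ref{thm:conv} the error is halved at every step, roughly speaking, whatever the conditioning of $\Sigma$.

\section{Discrete Nominal Distributions}

Let $p=2$ and $\PP=\sum_{i=1}^N\pi_i\delta_{z_i}$ with $z_i=(x_i,y_i)$, $\pi_i>0$ and $\sigma>0$. This covers empirical distributions.

\begin{theorem}[Finite convex reformulation]\label{thm:discrete}
The value $\Vc$ is the optimal value of the convex program
\begin{equation}\label{eq:finite}
\begin{array}{cl}
\min&\gamma\rho^2+\sum_{i=1}^N\pi_iu_i\\[1ex]
\text{s.t.}&u\in\RR^N,\quad\alpha,\gamma\ge1,\quad(\alpha-1)(\gamma-1)\ge1,\\[0.5ex]
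&C_{ij}=u_i+u_j-\alpha\|x_i-x_j\|^2+\gamma\|y_i-y_j\|^2\quad\forall i,j,\\[0.5ex]
&\text{every principal submatrix of $C$ of order at most $n+1$ is copositive.}
\end{array}
\end{equation}
Every optimal solution yields the minimax estimator
\begin{equation}\label{eq:interp}
\psi\opt(y)=\mathop{\arg\min}_{\xi\in\RR^n}\ \max_{i\le N}\big\{\alpha\|x_i-\xi\|^2-\gamma\|y_i-y\|^2-u_i\big\}.
\end{equation}
\end{theorem}

For $n=1$ the last constraint in \eqref{eq:finite} reads $u\ge0$ and $C_{ij}+2\sqrt{u_iu_j}\ge0$. Robust regression over all measurable functions is then a second-order cone program with $O(N^2)$ constraints, for any number $m$ of features. For $n\le3$ it is an SDP of polynomial size, because a copositive matrix of order at most four is the sum of a positive semidefinite and a nonnegative matrix \cite{diananda}. No efficient method exists for general $n$ unless $\mathrm P=\mathrm{NP}$.

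\begin{theorem}[Hardness]\label{thm:hard}
Given rational points $z_1,\dots,z_N$ with equal weights, a rational $\rho^2$ and a rational threshold, it is NP-hard to decide whether $\Vc$ exceeds the threshold.
\end{theorem}

\section{Implications for the Wasserstein Kalman Filter}

The filter of \cite{source} is designed for the model $x_t=Ax_{t-1}+B\nu_t$, $y_t=Cx_t+D\nu_t$ with standard normal white noise $\nu_t$. It propagates the current estimate $\Nc_n(\hat x_{t-1},V_{t-1})$ through the model to a prediction $\Nc_d(\mu_t,\Sigma_t)$ of $(x_t,y_t)$, solves \eqref{eq:sdp} for this prediction, and conditions the least favorable prior on $y_t$. Let $\tau_t$ be the root from Theorem~\ref{thm:spectral} for $\Sigma=\Sigma_t$. The update is then
\[
\hat x_t=\mu_{t,x}+G_{\tau_t}(y_t-\mu_{t,y}),\qquad V_t=(1+\tau_t)^2(R_{\tau_t})_{xx}.
\]
An explicit update makes it possible to see that minimax optimality at each step does not imply stability.

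\begin{example}[A divergent filter]
Let $\rho^2=51/4$, $x_0\sim\Nc_2(0,V_0)$ and
\[
A=\begin{bmatrix}0&8\\0&0\end{bmatrix},\quad
B=\begin{bmatrix}1&0&1\\0&1&1\end{bmatrix},\quad
C=\big[\tfrac14,\ \tfrac14\big],\quad D=\big[0,\ 0,\ \tfrac12\big],\quad
V_0=\tfrac{25}{16}\diag(101,1).
\]
Put $G=[1,1]^\top$ and $\tau=1/4$. The centered first prediction is the law of $(\xi+G\eta,\ \tau G^\top\xi+\eta)$, where $\xi\sim\Nc_2(0,\diag(101,1))$ and $\eta\sim\Nc_1(0,1)$ are independent. For this pair $(x,y)$, the function $y'\mapsto\tau\|x-Gy'\|^2-(y-y')^2$ equals $-\frac12(y'-\eta)^2$ up to a constant. Moreover, $\tau^2\EE\|\xi\|^2+\EE(\tau G^\top\xi)^2=\rho^2$. By Lemma~\ref{lem:cert} below, the gain is $G$ and $V_1=(1+\tau)^2\diag(101,1)=V_0$. Hence the gain and the reported covariance never change. The true estimation error evolves with the matrix
\[
(I_2-GC)A=\begin{bmatrix}0&6\\0&-2\end{bmatrix}
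\]
and independent noise. Under the nominal model its mean square is therefore at least $4^t$, although $A$ is nilpotent and the state has bounded variance.
\end{example}

We leave open which systems make this filter stable, and how to compute the equilibria of Theorem~\ref{thm:minimax} efficiently when $p>2$.

\appendix
\section{Proofs}\label{app}

\subsection{Proof of Theorems~\ref{thm:minimax} and~\ref{thm:structure}}

All of our equilibria for $p=2$ are verified through one lemma.

\begin{lemma}[Equilibrium certificate]\label{lem:cert}
Let $p=2$ and $\tau>0$, and let $\psi$ be Lipschitz. Let $z\sim\PP$, and let $\eta$ be a square integrable random vector that almost surely maximizes
\begin{equation}\label{eq:inner}
y'\mapsto\tau\|x-\psi(y')\|^2-\|y-y'\|^2 .
\end{equation}
Put $v=(x-\psi(\eta),\,y-\eta)$, $a=\EE\|v_x\|^2$ and $b=\EE\|v_y\|^2$.
\begin{enumerate}[label=(\roman*)]
\item We have $\sup_{\QQ\in\Pc}\Rc(\psi,\QQ)\le(1+1/\tau)(\rho^2+\tau a-b)$.
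\item If $\tau^2a+b=\rho^2$, then this bound equals $(1+\tau)^2a$ and is attained by the law $\QQ^\circ\in\Pc$ of $(x+\tau v_x,\eta)$. If the maximizer of \eqref{eq:inner} is almost surely unique, then no other $\QQ\in\Pc$ attains it.
\item If $\tau^2a+b=\rho^2$, then $(\psi,\QQ^\circ)$ is a Nash equilibrium if and only if $\EE[v_x\,|\,\eta]=0$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $\phi(z)$ be the supremum of \eqref{eq:inner}, so that $\EE\phi(z)=\tau a-b$. For all $z$ and $z'=(x',y')$,
\begin{equation}\label{eq:young}
\|x'-\psi(y')\|^2\le(1+\tau)\|x-\psi(y')\|^2+(1+1/\tau)\|x'-x\|^2\le(1+1/\tau)\big(\phi(z)+\|z-z'\|^2\big).
\end{equation}
Equality holds throughout if and only if $x'-x=\tau(x-\psi(y'))$ and $y'$ maximizes \eqref{eq:inner}. Integrating against an optimal coupling of $\PP$ and $\QQ$ proves (i) and the uniqueness claim in (ii). The choice $z'=(x+\tau v_x,\eta)$ gives equality in \eqref{eq:young} and has $\EE\|z-z'\|^2=\tau^2a+b$, which proves the rest of (ii). For this choice $x'-\psi(y')=(1+\tau)v_x$. Hence $\psi$ is the conditional mean under $\QQ^\circ$ exactly when $\EE[v_x\,|\,\eta]=0$.
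\end{proof}

We also need the following result. It is the main theorem of \cite[Section~2]{ks} for the bilinear form $\diag(-\tau I_n,I_m)$, together with the compactness lemma in the same section. As noted there, Kirszbraun's theorem identifies the maximal monotone sets of such a form with the graphs of globally defined Lipschitz maps.

\begin{proposition}[Kramkov and S\^irbu]\label{prop:ks}
The set $\Gamma$ is compact with respect to $W_2$. If $\tau>0$ and the law of $(w,z)$ maximizes $\EE[\tau\|x-w_x\|^2-\|y-w_y\|^2]$ over $\Gamma$, then there is a $\tau^{-1/2}$-Lipschitz map $\psi:\RR^m\to\RR^n$ such that, almost surely, $w_x=\psi(w_y)$ and $w_y$ maximizes \eqref{eq:inner}.
\end{proposition}

\begin{proof}[Proof of Theorem~\ref{thm:structure}]
If $\sigma=0$, the right-hand side of \eqref{eq:value} is $\rho$. The constant estimator $\mu_x$ then forms an equilibrium of value $\rho^2$ with the law of $(\mu_x\pm\rho e_1,y)$, where $e_1$ is the first unit vector and the sign is fair and independent of $y$.

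Let $\sigma>0$. The martingale condition is linear in the law of $(w,z)$, so $\Gamma$ is convex, and $\Kc$ is convex and compact. The choices $w=z$ and $w=\mu$ show that $\Kc$ contains $(0,0)$ and $(\sigma^2,\Tr\Sigma_{yy})$. Let $(a,b)$ be a maximizer in \eqref{eq:value}. If $b=\rho^2$, then a step of relative size $\eps$ towards $(0,0)$ would raise the objective by $\rho\sqrt\eps-O(\eps)$. Hence $b<\rho^2$. If $a=0$, then such a step towards $(\sigma^2,\Tr\Sigma_{yy})$ would raise it by $\sigma\sqrt\eps-O(\eps)$. Hence $a>0$.

The objective is thus differentiable at $(a,b)$, and its gradient is a positive multiple of $(\tau,-1)$. By convexity of $\Kc$, the point $(a,b)$ maximizes $(a',b')\mapsto\tau a'-b'$ over $\Kc$. Proposition~\ref{prop:ks} provides a map $\psi\opt$ to which Lemma~\ref{lem:cert} applies with $\eta=w_y$ and $v=z-w$. We have $\tau^2a+b=\rho^2$ by the definition of $\tau$, and $\EE[v_x\,|\,\eta]=0$ by the martingale condition. So $(\psi\opt,\QQ\opt)$ is an equilibrium with value $(1+\tau)^2a=(\sqrt a+\sqrt{\rho^2-b})^2$.
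\end{proof}

For $p>2$ we use the standard dual of the inner problem. If $p<\infty$, call every pair $(z,z')$ \emph{admissible} and put $c(z,z')=(\|z-z'\|/\rho)^p$. If $p=\infty$, call a pair admissible if $\|z-z'\|\le\rho$, and put $c=0$. For continuous $\psi$ of at most linear growth,
\begin{equation}\label{eq:dual}
\sup_{\QQ\in\Pc}\Rc(\psi,\QQ)=\min_{\gamma\ge0}\ \gamma+\EE^\PP\Big[\sup_{z':\,(z,z')\text{ admissible}}\|x'-\psi(y')\|^2-\gamma c(z,z')\Big].
\end{equation}
This is \cite[Theorem~1]{bm} for $p<\infty$, and it follows by selecting a maximizer measurably for $p=\infty$.

\begin{proof}[Proof of Theorem~\ref{thm:minimax}]
The case $p=2$ was settled in the proof of Theorem~\ref{thm:structure}. For $p<2$, add to $x$ an independent random vector with $L^p$-norm at most $\rho$ and infinite second moment. Conditioning on $z$ shows that every estimator then has infinite risk.

Let $p>2$. Since $\|z'\|^2\le2\|z\|^2+2\|z-z'\|^2$ and $\|z-z'\|$ is bounded in $L^p$, the second moments are uniformly integrable over $\Pc$. As $W_p(\cdot,\PP)$ is weakly lower semicontinuous, the convex set $\Pc$ is weakly compact. Moreover, $\Rc(\psi,\cdot)$ is weakly continuous on $\Pc$ whenever $\psi$ is continuous and of at most linear growth. Let $\mathcal C$ be the space of bounded continuous estimators. It is dense in $L^2$ of every distribution on $\RR^m$, so Sion's theorem \cite{sion} gives
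\[
\bar\Vc:=\inf_{\psi\in\mathcal C}\max_{\QQ\in\Pc}\Rc(\psi,\QQ)=\max_{\QQ\in\Pc}\inf_{\psi\in\mathcal C}\Rc(\psi,\QQ)=\max_{\QQ\in\Pc}\inf_{\psi\in\Lc}\Rc(\psi,\QQ)<\infty .
\]
It remains to find $\psi\opt\in\Lc$ with worst-case risk at most $\bar\Vc$.

Take a minimizing sequence $\psi_k\in\mathcal C$. By \eqref{eq:dual} there are numbers $\gamma_k\ge0$ and Borel functions $\phi_k\ge0$ with $\gamma_k+\EE^\PP\phi_k\to\bar\Vc$ and
\begin{equation}\label{eq:pointwise}
\|x'-\psi_k(y')\|^2\le\phi_k(z)+\gamma_kc(z,z')\quad\text{for all admissible }(z,z').
\end{equation}
These properties are preserved when $(\psi_k,\phi_k,\gamma_k)$ is replaced by the Ces\`aro means of a subsequence. By Koml\'os' theorem \cite{komlos}, a sequence bounded in $L^1$ has a subsequence whose Ces\`aro means converge almost surely to a finite limit. We may thus assume that $\gamma_k\to\gamma$ and that $\phi_k\to\phi<\infty$ on a Borel set $\Omega$ with $\PP(\Omega)=1$. Fatou's lemma gives $\gamma+\EE^\PP\phi\le\bar\Vc$.

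On the Borel set of all $y'$ for which $(\psi_k(y'))_k$ is bounded, let $\psi\opt(y')$ be a cluster point of this sequence, and put $\psi\opt=0$ elsewhere. The cluster set is nonempty and closed, and its distance from a fixed $\xi$ is the Borel function $\liminf_k\|\psi_k(y')-\xi\|$. By the Kuratowski--Ryll-Nardzewski selection theorem, $\psi\opt$ can be chosen Borel. If $z\in\Omega$ and $(z,z')$ is admissible, then \eqref{eq:pointwise} shows that $(\psi_k(y'))_k$ is bounded and that
\[
\|x'-\psi\opt(y')\|^2\le\phi(z)+\gamma c(z,z').
\]
Integrating against an optimal coupling yields $\Rc(\psi\opt,\QQ)\le\EE^\PP\phi+\gamma\le\bar\Vc$ for all $\QQ\in\Pc$.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:lip}}

\begin{proof}[Proof of (i)]
For $\sigma=0$ a constant is minimax. Otherwise, the maximizer in the proof of Theorem~\ref{thm:structure} satisfies $\tau a-b\ge0$ because $(0,0)\in\Kc$, and $a\le\sigma^2$. Hence $\rho^2=\tau^2a+b\le(\tau^2+\tau)\sigma^2$, which is equivalent to $\tau^{-1/2}\le L$.

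For sharpness, set $\tau=L^{-2}$, so that $(\tau^2+\tau)\sigma^2=\rho^2$, and let $\PP$ be uniform on the two points $\pm(\sigma e_1,\sigma e_1/L)$. Lemma~\ref{lem:cert} with $\psi(y)=L(e_1^\top y)e_1$ and $\eta=0$ gives $\Vc=(1+\tau)^2\sigma^2$. For small $\eps\ge0$ define $\tau_\eps>0$ by $(\tau_\eps^2+\tau)\sigma^2=\rho^2/(1-\eps)$. Move $z$ to $((1+\tau_\eps)x,0)$ with probability $1-\eps$, and leave it in place otherwise. The resulting distribution lies in $\Pc$, and under it any estimator $\psi$ has risk at least
\[
g(\eps)+\eps\Rc(\psi,\PP),\qquad\text{where }g(\eps)=(1-\eps)(1+\tau_\eps)^2\sigma^2 .
\]
We have $g(0)=\Vc$ and $g'(0)=-(1+\tau)^2\sigma^2+(1+\tau)\rho^2/\tau=0$. Thus every minimax estimator has $\Rc(\psi,\PP)=0$. It interpolates the two points, and so its Lipschitz constant is at least $L$.
\end{proof}

\begin{proof}[Proof of (ii)]
By scaling it suffices to treat one radius. We take $n=m=1$; in general, the same construction is placed in the first coordinates of $x$ and $y$. For integers $k\ge1$ let
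\[
\lambda_k=1+k^2,\qquad d_k=\lambda_k^{1/(p-2)},\qquad s_k=d_k/\sqrt{\lambda_k},\qquad z_k^\pm=(\pm k^2s_k,\ c_k\pm ks_k),
\]
with $d_k=1$ if $p=\infty$. Let $c_k$ increase so quickly that the intervals $[c_k-ks_k,c_k+ks_k]$ are disjoint and that any two points with different $k$ differ more in $y$ than in $x$. Let $\PP$ give mass $\pi_k/2>0$ to each of $z_k^\pm$, where $\sum_k\pi_k=1$ and $\sum_k\pi_k(c_k^2+\lambda_kd_k^2)<\infty$. Let $\QQ\opt$ be obtained by moving $z_k^\pm$ to $(\pm\lambda_ks_k,c_k)$. This displacement has length $d_k$, and we take its $L^p$-norm as $\rho$. It is finite because $d_k^p=\lambda_kd_k^2$ for $p<\infty$.

Let $\psi$ interpolate all points $z_k^\pm$ piecewise linearly and be constant to the left of the first one. For $z=z_k^\pm$, the inequality $|x-\psi(y')|\le k|y-y'|$ holds at all interpolation nodes $y'$, and hence everywhere. Therefore
\[
|x'-\psi(y')|^2\le\lambda_k\|z-z'\|^2\qquad\forall z',
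\]
with equality for the move that defines $\QQ\opt$. For $p=\infty$ this shows that $\QQ\opt$ is a worst case for $\psi$. For $p<\infty$ the same follows by integrating $\lambda_ks^2\le\lambda_kd_k^2+\frac2p(s^p-d_k^p)$ with $s=\|z-z'\|$. Since $\psi(c_k)=0$ is the conditional mean under $\QQ\opt$, the pair $(\psi,\QQ\opt)$ is an equilibrium.

Any minimax estimator $\tilde\psi$ forms an equilibrium with $\QQ\opt$, and so $\tilde\psi(c_k)=0$ for all $k$. Suppose that $\tilde\psi$ has Lipschitz constant $\tilde L$, and fix $k>\tilde L$. For small $s>0$, redirect $z_k^+$ to
\[
\big(k^2s_k+\sqrt{d_k^2-(ks_k-s)^2},\ c_k+s\big).
\]
The displacement still has length $d_k$, but the error of $\tilde\psi$ grows from $\lambda_ks_k$ to at least $\lambda_ks_k+(k-\tilde L)s-O(s^2)$. This contradicts the fact that $\QQ\opt$ is a worst case for $\tilde\psi$.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:spectral}}

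\begin{proof}
Assume that $\mu=0$. By Sylvester's law of inertia, $M_\tau$ has $n$ positive and $m$ negative eigenvalues. In particular, $\Pi_\tau$ and $r(\tau)$ are continuous in $\tau$. The substitution $R=\Sigma^{1/2}\Pi\Sigma^{1/2}$ with $0\preceq\Pi\preceq I_d$ shows that
\begin{equation}\label{eq:F}
F(\tau)=\tau a(\tau)-b(\tau)=\max\{\tau\Tr R_{xx}-\Tr R_{yy}:\ 0\preceq R\preceq\Sigma\}.
\end{equation}
The feasible choice $R=\diag(\Sigma_{xx}-\Sigma_{xy}\Sigma_{yy}^{-1}\Sigma_{yx},0)$ gives $F(\tau)\ge\tau\sigma_0^2$. Hence $\sigma_0^2\le a(\tau)\le\sigma^2$ and $b(\tau)\le\tau a(\tau)$, so that
\begin{equation}\label{eq:bracket}
\tau^2\sigma_0^2\le r(\tau)\le(\tau^2+\tau)\sigma^2 .
\end{equation}
For $\tau<\tau'$, optimality of $R_\tau$ and $R_{\tau'}$ in \eqref{eq:F} implies
\[
\tau\big(a(\tau')-a(\tau)\big)\le b(\tau')-b(\tau)\le\tau'\big(a(\tau')-a(\tau)\big).
\]
Thus $a$ and $b$ are nondecreasing, and $r$ is strictly increasing. By \eqref{eq:bracket} it is a bijection of $(0,\infty)$.

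Fix $\tau$ and split $z=v+w$ with $v=\Sigma^{1/2}\Pi_\tau\Sigma^{-1/2}z$. The vectors $v$ and $w$ are centered and uncorrelated, with covariances $R_\tau$ and $\Sigma-R_\tau$. The vector $w$ takes values in the $m$-dimensional subspace $\mathcal W=\Sigma^{1/2}\ker\Pi_\tau$, on which the form $J_\tau$ is negative definite. Therefore $\mathcal W=\{(Gy',y'):y'\in\RR^m\}$ for a matrix $G$ with $\tau\|G\|^2<1$. Write $w=(G\eta,\eta)$. Since $\Sigma-R_\tau$ has rank $m$, the covariance $(\Sigma-R_\tau)_{yy}$ of $\eta$ is invertible, and $G=G_\tau$.

As $\Pi_\tau$ commutes with $M_\tau$, we have $v^\top J_\tau w'=0$ for all $w'\in\mathcal W$, that is,
\begin{equation}\label{eq:orth}
v_y=\tau G^\top v_x .
\end{equation}
For $w'=(Gy',y')$ it follows that
\[
\tau\|x-Gy'\|^2-\|y-y'\|^2=v^\top J_\tau v+(w-w')^\top J_\tau(w-w').
\]
So $\eta$ is the unique maximizer of \eqref{eq:inner} for $\psi=\psi_\tau$, and Lemma~\ref{lem:cert}(i) gives
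\begin{equation}\label{eq:U}
\sup_{\QQ\in\Pc}\Rc(\psi_\tau,\QQ)\le U(\tau):=(1+1/\tau)\big(\rho^2+F(\tau)\big)\qquad\forall\tau>0.
\end{equation}

Let $\QQ_\tau$ be the law of $(x+\tau v_x,\eta)=(G\eta+(1+\tau)v_x,\eta)$. It is a linear image of $\PP$ with covariance $S_\tau$, and $W_2(\QQ_\tau,\PP)^2\le r(\tau)$. Because $v_x$ is centered and uncorrelated with $\eta$, the map $\psi_\tau$ is the unique best affine estimator under $\QQ_\tau$, and
\begin{equation}\label{eq:fS}
\Rc(\psi_\tau,\QQ_\tau)=f(S_\tau)=(1+\tau)^2a(\tau)=(1+1/\tau)\big(r(\tau)+F(\tau)\big).
\end{equation}
By Lemma~\ref{lem:cert}(ii), $\QQ_{\tau\opt}$ is the unique worst case for $\psi_{\tau\opt}$, with risk $U(\tau\opt)$. Every other affine estimator has a larger risk under $\QQ_{\tau\opt}$. Together with \eqref{eq:U}, this proves the first assertion and \eqref{eq:scalar}.

If $\PP$ is elliptical, then the reflection $I_d-2\Pi_\tau$ preserves the law of $\Sigma^{-1/2}z$. It maps $(v,w)$ to $(-v,w)$, and so $\EE[v_x\,|\,\eta]=0$. By Lemma~\ref{lem:cert}(iii), $(\psi_{\tau\opt},\QQ_{\tau\opt})$ is an equilibrium. Any least favorable prior is a worst case for $\psi_{\tau\opt}$ and thus equals $\QQ_{\tau\opt}$.

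If $\PP$ is normal, then so is $\QQ_{\tau\opt}$. The game restricted to normal distributions, and hence \eqref{eq:sdp}, then has value $\Vc$. Problem \eqref{eq:sdp} is solvable by compactness, and each solution $S$ defines a least favorable prior $\Nc_d(\mu,S)$. Hence $S=S_{\tau\opt}$.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:affine}}

\begin{proof}[Proof of (i) and (ii)]
We keep the notation of the preceding proof with $\tau=\tau\opt$. An affine minimax estimator must equal $\psi_\tau$. By Theorem~\ref{thm:minimax} it forms an equilibrium with some distribution, and this must be its unique worst case $\QQ_\tau$. By Lemma~\ref{lem:cert}(iii), an affine minimax estimator therefore exists if and only if $\EE[v_x\,|\,\eta]=0$. From \eqref{eq:orth} we obtain
\[
x-Gy=(I_n-\tau GG^\top)v_x,\qquad y-\tau G^\top x=(I_m-\tau G^\top G)\eta .
\]
Both matrices are invertible, which proves (i).

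In the setting of (ii) we have $G\ne0$, for otherwise $x=v_x$ and $y=\eta$ would be uncorrelated. The number $h=\tau G$ determines $\rho$. Indeed, $w$ is the $L^2$-projection of $z$ onto the span of $y-hx$, and $w$ determines $G$, then $\tau=h/G$, and finally $\rho^2=r(\tau)$. Put $\zeta=\Sigma^{-1/2}z$. For some angle $\theta\in[0,\pi)$, the variables $\eta$ and $v_x$ are nonzero multiples of $\zeta_\theta=\zeta_1\cos\theta+\zeta_2\sin\theta$ and of $\partial_\theta\zeta_\theta$, and different radii give different angles.

If an affine estimator is minimax, then $\EE[\zeta_\theta^{k-1}\partial_\theta\zeta_\theta]=0$ for all $k\ge1$. So the trigonometric polynomial $\theta\mapsto\EE\zeta_\theta^k$ is stationary at that angle. If this happens for infinitely many radii, then all these polynomials are constant. By the exponential moment condition, the law of $\zeta_\theta$ does not depend on $\theta$. By the Cram\'er--Wold theorem, $\PP$ is elliptical.
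\end{proof}

Part (iii) requires a description of the worst case for a linear estimator.

\begin{lemma}[Worst-case perturbation]\label{lem:worst}
Let $p>2$ and $\PP=\Nc_d(0,\Sigma)$. Let $\psi(y)=Gy$, and put $K=[I_n,-G]$, $H=KK^\top$ and $e=Kz$. A worst case for $\psi$ exists, and it is the law of $z+\Delta$, where
\[
\Delta=K^\top u=(u,-G^\top u),\qquad e=(\lambda I_n-H)u,\qquad e+K\Delta=\lambda u .
\]
Here $\lambda>0$ is an even function of $e$, and $u$ is an odd function of $e$. Moreover, $\|\Delta\|=O(1+\|e\|^{1/(p-1)})$.
\end{lemma}

\begin{proof}
Existence follows from the compactness shown in the proof of Theorem~\ref{thm:minimax}. Let $(z,z+\Delta)$ be an optimal coupling for a worst case. By \eqref{eq:dual}, almost surely $\Delta$ maximizes $\|e+K\Delta\|^2-\gamma(\|\Delta\|/\rho)^p$ if $p<\infty$, where $\gamma>0$ because the value is finite. If $p=\infty$, it maximizes $\|e+K\Delta\|^2$ subject to $\|\Delta\|\le\rho$, and then $\|\Delta\|=\rho$.

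In both cases $\Delta\ne0$ whenever $e\ne0$, and $\Delta$ maximizes $\|e+K\Delta\|^2$ on the sphere of radius $\|\Delta\|$. By the optimality conditions for a quadratic function on a sphere (see, e.g., \cite{ms}), there is $\lambda\ge\|H\|$ with $K^\top(e+K\Delta)=\lambda\Delta$. The displayed identities follow with $u=(e+K\Delta)/\lambda$. For $p<\infty$, stationarity also gives $\lambda=\kappa\|\Delta\|^{p-2}$ with $\kappa=\gamma p/(2\rho^p)$.

The nondegenerate normal vector $e$ almost surely lies outside the range of $\|H\|I_n-H$. Hence $\lambda>\|H\|$ and $\Delta=K^\top(\lambda I_n-H)^{-1}e$. The norm of this vector is strictly decreasing in $\lambda$. The equation $\lambda=\kappa\|\Delta\|^{p-2}$, or $\|\Delta\|=\rho$, thus determines $\lambda$ as an even Borel function of $e$. The growth bound follows from $\kappa\|\Delta\|^{p-1}\le\|K\|\|e\|+\|K\|^2\|\Delta\|$, or from $\|\Delta\|=\rho$.
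\end{proof}

\begin{proof}[Proof of (iii)]
If $\Sigma_{xy}=0$, apply Lemma~\ref{lem:worst} with $G=0$. The worst case leaves $y$ unchanged and replaces $x$ by an odd function of $x$, which is centered and independent of $y$. So the zero estimator is part of an equilibrium.

Conversely, let $Gy+g$ be minimax. Since $\Pc$ is invariant under $z\mapsto-z$, the estimator $Gy-g$ is minimax too, and by convexity so is $Gy$. By Theorem~\ref{thm:minimax}, it forms an equilibrium with the worst case of Lemma~\ref{lem:worst}. Write $y=Ee+\xi$, where $E$ is a matrix and $\xi$ is normal and independent of $e$. The perturbed error and observation are
\[
e'=e+K\Delta=\lambda u,\qquad y'=T+\xi,\qquad\text{where }T=Ee-G^\top u .
\]
The equilibrium condition $\EE[e'\,|\,y']=0$ gives $\EE[e'\exp(\mathrm i\omega^\top T)]\,\EE[\exp(\mathrm i\omega^\top\xi)]=0$ for all $\omega\in\RR^m$. The second factor never vanishes, and so
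\begin{equation}\label{eq:condT}
\EE[e'\,|\,T]=0 .
\end{equation}

We claim that $E=0$. Suppose that its $j$-th row $q^\top$ is nonzero, and fix $\Lambda>2/\|q\|$. Both $T_j$ and $q^\top e'$ differ from $q^\top e$ by $O(\|\Delta\|)$, and $\Delta$ grows sublinearly in $e$. For all large $s$, both differences are therefore at most $s/4$ on $\{\|e\|\le\Lambda s\}$. Consequently, $q^\top e'\ge s/2$ on the event $\{T_j>s,\ \|e\|\le\Lambda s\}$. For large $s$ this event contains $\{\|e-2sq/\|q\|^2\|\le1\}$. Gaussian density and tail bounds now give constants $c_1,c_2>0$, independent of $\Lambda$, such that
\[
\EE\big[q^\top e'\,\mathbf 1_{\{T_j>s\}}\big]\ge\tfrac s2\exp(-c_1s^2)-\exp(-c_2\Lambda^2s^2)\qquad\text{for all large }s.
\]
If we choose $\Lambda$ with $c_2\Lambda^2>c_1$, the right-hand side is eventually positive. This contradicts \eqref{eq:condT} and proves the claim.

Now $T=-G^\top u$, and \eqref{eq:condT} gives $0=\EE[e'^\top GT]=-\EE[\lambda\|G^\top u\|^2]$. Thus $G^\top u=0$ almost surely, and $G^\top e=((\lambda-1)I_m-G^\top G)G^\top u=0$. As $e$ is nondegenerate, $G=0$. Hence $e=x$, and $E=0$ means that $\Sigma_{xy}=0$.
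\end{proof}

\subsection{Proof of Theorem~\ref{thm:conv}}

\begin{proof}
By \eqref{eq:bracket}, the initial values satisfy $r(\ell)\le\rho^2\le r(u)$, and the iteration preserves this. So $\ell\le\tau\opt\le u$ throughout. The quantity $\ln(u/\ell)$ starts at $\ln\chi$ and is halved in each step, which gives the iteration count. At termination $1/\ell\le(1+\eps)/\tau\opt$, and $F(\ell)\le F(\tau\opt)$ by \eqref{eq:F}. Hence $U(\ell)\le(1+\eps)U(\tau\opt)=(1+\eps)\Vc$, and \eqref{eq:U} proves the bound for $\widehat\psi$.

The map $S\mapsto W_2(\Nc_d(\mu,S),\PP)^2$ is convex \cite[Section~2]{bridging} and is at most $r(\tau)$ at $S_\tau$. Thus $\Nc_d(\mu,\widehat S)\in\Pc$. By \eqref{eq:fS} and \eqref{eq:scalar}, we have $f(S_\tau)\ge\Vc+(1+1/\tau)(r(\tau)-\rho^2)$ for all $\tau$. Concavity of $f$ and the choice of $\theta$ then give
\[
f(\widehat S)\ge\Vc-\Big(\frac1\ell-\frac1u\Big)\theta\big(\rho^2-r(\ell)\big)\ge\Vc-\frac{\eps\rho^2}{u}\ge(1-\eps)\Vc,
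\]
where the last step uses $\Vc=U(\tau\opt)\ge\rho^2/\tau\opt$.
\end{proof}

\subsection{Proof of Theorems~\ref{thm:discrete} and~\ref{thm:hard}}

For $\theta$ in the unit simplex of $\RR^N$, write
\[
\Var_\theta(x)=\min_\xi\sum_i\theta_i\|x_i-\xi\|^2=\frac12\sum_{i,j}\theta_i\theta_j\|x_i-x_j\|^2,
\]
and define $\Var_\theta(y)$ in the same way.

\begin{proof}[Proof of Theorem~\ref{thm:discrete}]
Note that $\frac12\theta^\top C\theta=\theta^\top u-\alpha\Var_\theta(x)+\gamma\Var_\theta(y)$ on the simplex. Let $(u,\alpha,\gamma)$ be feasible, fix $y'$, and put $g_i(\xi)=\alpha\|x_i-\xi\|^2-\gamma\|y_i-y'\|^2-u_i$. For any set $I$ of at most $n+1$ indices, the minimax theorem over the weights $\theta$ supported on $I$ gives
\[
\min_\xi\max_{i\in I}g_i(\xi)=\max_\theta\Big\{\alpha\Var_\theta(x)-\gamma\sum_i\theta_i\|y_i-y'\|^2-\theta^\top u\Big\}\le\max_\theta\big\{-\tfrac12\theta^\top C\theta\big\}\le0 .
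\]
By Helly's theorem in $\RR^n$, all the convex sets $\{g_i\le0\}$ have a common point. The map $\psi$ defined by \eqref{eq:interp} is continuous by strong convexity, and it satisfies $g_i(\psi(y'))\le0$ for all $i$. Since $1/\alpha+1/\gamma\le1$,
\[
\|x'-\psi(y')\|^2\le\alpha\|x_i-\psi(y')\|^2+\gamma\|x'-x_i\|^2\le u_i+\gamma\|z'-z_i\|^2 .
\]
The worst-case risk of $\psi$ is therefore at most the objective value of $(u,\alpha,\gamma)$.

Conversely, take $\tau$, $\psi\opt$ and $(a,b)$ from Theorem~\ref{thm:structure}. Set $\alpha=1+\tau$, $\gamma=1+1/\tau$ and
\[
u_i=\sup_{y'}\big\{\alpha\|x_i-\psi\opt(y')\|^2-\gamma\|y_i-y'\|^2\big\}.
\]
Then $u_i=\gamma\phi(z_i)$ with $\phi$ as in the proof of Lemma~\ref{lem:cert}, so the objective value is $\gamma(\rho^2+\tau a-b)=\Vc$. Testing with $y'=\sum_i\theta_iy_i$ gives $\theta^\top u\ge\alpha\Var_\theta(x)-\gamma\Var_\theta(y)$ for every $\theta$ in the simplex. Hence $C$ is copositive, and the point is feasible.
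\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:hard}]
Given a graph with adjacency matrix $A$ and an integer $k\ge2$, it is NP-hard to decide whether there is a clique of size $k+1$. Put $\beta=1-1/k$ and
\[
D=\begin{bmatrix}A&2\beta I\\2\beta I&A\end{bmatrix}\in\RR^{N\times N}.
\]
Call two indices \emph{twins} if they are the two copies of one vertex. Let $x_i$ and $y_i$ be the $i$-th columns of $I_N-D/8$ and $I_N+D/8$. The points $z_i$ are distinct, and $(I_N-D/8)^2-(I_N+D/8)^2=-D/2$ implies $\|x_i-x_j\|^2-\|y_i-y_j\|^2=D_{ij}$. Thus every $(a,b)\in\Kc$ satisfies
\begin{equation}\label{eq:ab}
a-b=\tfrac12\EE[\theta^\top D\theta],
\end{equation}
where $\theta$ is the conditional law of $z$ given $w$. Let $(a_0,b_0)\in\Kc$ arise from letting $w$ be the midpoint of $z$ and its twin. These numbers are rational, and $a_0-b_0=\beta/2>0$. We choose $\rho^2=a_0+b_0$ and the threshold $4a_0$.

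Suppose that there is no clique of size $k+1$. We follow the argument of Motzkin and Straus \cite{motzkin}. If $i\ne j$ and $D_{ij}=0$, then $\theta^\top D\theta$ is affine in the direction $e_i-e_j$. So its maximum over the simplex is attained on a set of indices whose mutual entries $D_{ij}$ are positive. Such a set is a pair of twins or a clique in one copy of the graph. The maximum is $\beta$ on a pair of twins and $1-1/j\le\beta$ on a clique of size $j$. Hence $a-b\le a_0-b_0$ on $\Kc$, and \eqref{eq:value} gives $\Vc\le2(a_0-b_0+\rho^2)=4a_0$.

Suppose instead that there is a clique of size $k+1$. Partition the indices into its two copies and the remaining pairs of twins, and let $w$ be the mean of the cell containing $z$. By \eqref{eq:ab} this yields $(a_1,b_1)\in\Kc$ with $a_1-b_1>a_0-b_0$. At $(a_0,b_0)$, the objective in \eqref{eq:value} equals $2\sqrt{a_0}$ and has gradient $(1,-1)/(2\sqrt{a_0})$. It increases strictly in the direction of $(a_1,b_1)$, and so $\Vc>4a_0$.
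\end{proof}

\end{document}
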